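# Existence, Shortest Periods, and Unstable Dimensions of Relative Periodic Solutions of the Complex Ginzburg-Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic complex Ginzburg-Landau equation on the circle is shown to have relative periodic solutions for some value of the driving parameter $R$ if and only if its two dispersion coefficients differ. When they differ, for every large $R$ there are at least $cR^{3/2}$ distinct such solutions, the shortest period is of exact order $R^{-3/2}$, and the unstable dimensions spread over a range of exact order $R^{1/2}$. The solutions are space-time Fourier series concentrated near the two edges of the unstable band, where the equations for the coefficients reduce to an integrable Lotka-Volterra system. The proofs use no numerical computation.

## 1. Introduction

The complex Ginzburg-Landau equation (CGLE) is a standard model of spatio-temporal chaos in oscillatory media [1]. We consider the cubic equation on the circle,

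$$
A_t=RA+(1+i\nu)A_{xx}-(1+i\mu)A|A|^2,\qquad A(x+2\pi,t)=A(x,t), \tag{1.1}
$$

with $R>0$ and real $\nu,\mu$. Its continuous symmetries are the rotations of $A$ and the translations of $x$ and $t$. A *relative equilibrium*, or coherent structure, is a solution of the form $e^{i\omega t}\alpha(x+ct)$. A *relative periodic solution* is a solution that is not a relative equilibrium and satisfies

$$
A(x,t)=e^{i\varphi}A(x+S,t+T) \tag{1.2}
$$

for some drift $(\varphi,S)$ and some $T>0$.

López, Boyland, Heath, and Moser [11] computed 77 relative periodic solutions at $(R,\nu,\mu)=(16,-7,5)$. Their unstable dimensions range from 3 to 8, and none appears to be truly periodic. López [10] later continued fifteen of them to $R=100$. Both studies are numerical.

Bifurcations to invariant tori were studied by Takáč [16, 17], and KAM methods give quasi-periodic solutions for certain coefficients [2, 3]. Kostianko, Titi, and Zelik [9] treated the limit $|\nu|\to\infty$ with $R$ and $\mu$ fixed. There the averaged equation reduces to a gradient system whose equilibria represent invariant tori. To our knowledge, it has not been determined for which $(\nu,\mu)$ relative periodic solutions exist, and none has been proved to exist for $(\nu,\mu)=(-7,5)$. We settle the existence question for all $(\nu,\mu)$ and give quantitative results for large $R$.

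**Theorem.** *If $\nu=\mu$, then (1.1) has no relative periodic solution for any $R$. If $\nu\ne\mu$, there are positive constants $c,C,R_0$, depending only on $\nu$ and $\mu$, such that the following hold for every $R\ge R_0$.*

1. *There are at least $cR^{3/2}$ distinct relative periodic solutions with period at most $CR^{-3/2}$. For $R$ outside a countable set, none of the solutions constructed is periodic in time.*
2. *Every relative periodic solution has period at least $cR^{-3/2}$.*
3. *Every relative periodic solution has unstable dimension at most $C\sqrt R$, and there are two whose unstable dimensions differ by at least $c\sqrt R$.*

*Moreover, for $\nu\ne\mu$ the number of different unstable dimensions tends to infinity with $R$.*

The theorem covers the dispersion coefficients of [10, 11]. We do not estimate $R_0$, so it does not certify the particular solutions computed in those papers.

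Part 2 belongs to a line of period bounds that begins with Yorke [19] and extends to semilinear evolution equations [14]. As in that work, we compare a solution with its translates. For true periods the method gives a bound of order $R^{-1}$. The theorem shows that relative periods can be shorter by a factor of order $\sqrt R$, and by no more.

The construction starts from the space-time Fourier equations of [11]. As in Gudorf's work on the Kuramoto-Sivashinsky equation [5], the lattice of space-time periods is allowed to vary. The limit problem is a first-order version of the coupled equations for counter-propagating waves (see, for example, [6, 12]). The bifurcation argument follows Crandall and Rabinowitz [4].

## 2. Symmetries and Frequency Lattices

### 2.1. Basic Definitions

A relative periodic solution is smooth and bounded on $\mathbb R^2$. Its *period* is the least $T>0$ for which (1.2) holds with some drift. Two solutions are *distinct* if no continuous symmetry maps one to the other. Distinct relative periodic solutions generate disjoint invariant three-tori [11].

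The *relative monodromy operator* is the derivative of the map $A(\cdot,0)\mapsto e^{i\varphi}A(\cdot+S,T)$ on $L^2(S^1)$, regarded as a real space. It is compact. The *unstable dimension* $d_u$ is the number of its eigenvalues of modulus greater than one. Eigenvalues are always counted with algebraic multiplicity.

The substitution $A(x,t)=\sqrt R\,u(\sqrt R\,x,Rt)$ gives

$$
u_t=u+(1+i\nu)u_{xx}-(1+i\mu)u|u|^2. \tag{2.1}
$$

We write $z=(x,t)$ and $p=(k,\omega)$, and set

$$
P(p)=1-(1+i\nu)k^2-i\omega .
$$

### 2.2. Solutions Supported on a Lattice

Let $\mathcal W$ be the Banach algebra of functions $U(\theta,\xi)=\sum U_{j,n}e^{i(j\theta+n\xi)}$ with norm $\sum|U_{j,n}|$. Given $\delta>0$ and vectors $p_l=(k_l,\omega_l)$, $l=0,1,2$, we use the ansatz

$$
u(z)=\sqrt\delta\,e^{ip_0\cdot z}\,U(p_1\cdot z,\,p_2\cdot z). \tag{2.2}
$$

With $p_{j,n}=p_0+jp_1+np_2$ and $D_{j,n}=P(p_{j,n})/\delta$, substitution into (2.1) leads to

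$$
D_{j,n}U_{j,n}-(1+i\mu)\,(|U|^2U)_{j,n}=0,\qquad (j,n)\in\mathbb Z^2. \tag{2.3}
$$

Since $k^2+|\omega|\le C(1+|P(p)|)$, every solution $U\in\mathcal W$ of (2.3) gives a classical solution of (2.1).

**Lemma 2.1.** *Let $U\in\mathcal W$ solve (2.3), with $U_{0,0}$, $U_{1,0}$, and at least one of $U_{0,\pm1}$ nonzero. Suppose that $\Delta=k_1\omega_2-k_2\omega_1\neq0$ and that the numbers $m_l=\sqrt R\,k_l$ are integers. Then (2.2) gives a relative periodic solution of (1.1) with period*

$$
T=\frac{2\pi\gcd(m_1,m_2)}{|\Delta|\,R^{3/2}}. \tag{2.4}
$$

*If this solution is periodic in time, then $\omega_1$ and $\omega_2$ are rationally dependent.*

*Proof.* The solution is $2\pi$-periodic in $x$, and the frequencies $p_{j,n}$ are pairwise different. Hence (1.2) holds exactly when the three numbers

$$
\varphi+m_0S+R\omega_0T,\qquad m_1S+R\omega_1T,\qquad m_2S+R\omega_2T
$$

lie in $2\pi\mathbb Z$. The first condition determines $\varphi$. Setting the other two numbers equal to $2\pi l_1$ and $2\pi l_2$ determines $S$ and gives

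$$
T=2\pi(m_1l_2-m_2l_1)/(\Delta R^{3/2}).
$$

These values form a discrete set, so the solution is not a relative equilibrium. The least positive value is (2.4). Taking $S=0$ gives the last claim. ∎

## 3. CGLE: Restrictions on Relative Periodic Solutions

### 3.1. The Variational Case

For $\nu=\mu$ the equation has a well-known Lyapunov functional [1]. The function $B=e^{i\nu Rt}A$ satisfies $B_t=(1+i\nu)(RB+B_{xx}-B|B|^2)$, so

$$
\frac{d}{dt}\int_0^{2\pi}\Big(|B_x|^2-R|B|^2+\tfrac12|B|^4\Big)dx=-\frac{2}{1+\nu^2}\int_0^{2\pi}|B_t|^2dx .
$$

If (1.2) holds, the functional is $T$-periodic. Then $B_t=0$, and $A$ is a relative equilibrium. This proves the first assertion of the theorem.

### 3.2. Amplitude and Unstable Dimension

For a relative periodic solution, put $\ell=3\sqrt{1+\mu^2}\,\sup|A|^2$. This is a Lipschitz constant for the nonlinearity on the disc of radius $\sup|A|$. We need the known bound

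$$
\ell\le C(\nu,\mu)\,R \tag{3.1}
$$

(see [13]), and recall its proof.

Let $\chi(x)=\exp(-|x-x_0|/\sqrt{1+\nu^2})$ and $y(t)=\int_{\mathbb R}\chi|u|^2dx$. From (2.1),

$$
\tfrac12y'\le\int\chi\big(|u|^2-|u_x|^2-|u|^4+|u||u_x|\big)\le\int\chi\big(2-|u|^2-\tfrac12|u_x|^2\big).
$$

Since $y$ is bounded on $\mathbb R$, it follows that $y\le2\int\chi$. Thus, on every unit square of the $(x,t)$-plane, $u$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence in $L^6$, by a constant depending only on $\nu$.

For a fixed smooth cutoff $\psi$ translated to such a square, $(\partial_t-(1+i\nu)\partial_x^2)(\psi u)$ is therefore bounded in $L^2$. The energy estimate for this operator bounds $\psi u$ in $L^\infty_tH^1_x\subset L^\infty$, which gives (3.1).

The symmetric part of the linearization of (1.1) is at most $R+\ell+\partial_x^2$. By the trace formula [18, Chapter V], $d$-dimensional volumes grow at a rate no greater than the sum of the $d$ largest numbers $R+\ell-m^2$, where each $m\in\mathbb Z$ is taken twice. This sum is negative for $d>C(1+\sqrt{R+\ell})$. With (3.1), this gives the upper bound in part 3.

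### 3.3. A Lower Bound for the Period

**Proposition 3.1.** *For all $R>0$, $\nu$, and $\mu$, every relative periodic solution satisfies*

$$
T\ge\frac{\pi}{(2+|\nu|)\,(R+\ell)^{3/2}} .
$$

*Proof.* As in [11], expand

$$
A=\sum_{m,n}\hat a_{m,n}e^{i(mx+\omega_{m,n}t)},\qquad \omega_{m,n}=(2\pi n-\varphi-mS)/T .
$$

The points $(m,\omega_{m,n})$ form a translate $\Lambda$ of a lattice with cell area $2\pi/T$. Set

$$
P_R(k,\omega)=R-(1+i\nu)k^2-i\omega,\qquad \mathcal E=\{|P_R|\le\ell\}.
$$

We claim that $\Lambda\cap\mathcal E$ does not lie on a line.

Suppose it lies on the line $\sigma k+\tau\omega=e$, with $(\sigma,\tau)\neq0$. For real $s$, let

$$
A^s(x,t)=\exp(-ise)\,A(x+s\sigma,t+s\tau).
$$

This is a solution with the same supremum norm as $A$. The coefficients $\hat w_p$ of $A^s-A$ vanish for $p\in\mathcal E$. Subtracting the two equations and applying Parseval's identity on $[0,2\pi]\times[0,T]$ gives

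$$
\sum_{p\in\Lambda\setminus\mathcal E}|P_R(p)|^2|\hat w_p|^2\le\ell^2\sum_{p\in\Lambda\setminus\mathcal E}|\hat w_p|^2 .
$$

Hence $A^s=A$ for all $s$. If $\tau\ne0$, then $A$ is a relative equilibrium. If $\tau=0$, then $A=a(t)e^{imx}$, and $|a|^2$ is a periodic solution of a scalar autonomous equation. It is therefore constant, and $A$ is again a relative equilibrium. This proves the claim.

Thus $\mathcal E$ contains the vertices of a nondegenerate lattice triangle, whose area is at least $\pi/T$. On the other hand, $\mathcal E$ lies in a rectangle with sides $2\sqrt{R+\ell}$ and $2\ell+|\nu|(R+\ell)$. A triangle covers at most half of a rectangle containing it, and the bound follows. ∎

Together with (3.1), this proves part 2.

## 4. Constructing Relative Periodic Solutions

From now on $\gamma=\nu-\mu\ne0$. In view of Lemma 2.1, we seek solutions of (2.3) for which $(k_0,k_1,k_2)$ fills an open subset of $\mathbb R^3$.

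### 4.1. Scaling of the Algebraic Equations

The real zeros of $P$ are $(\pm1,-\nu)$. We place $p_0$ and $p_0+p_1$ near these two points and take $p_2$ short. Introduce real parameters $J=(J_+,J_-)$, $h=(h_+,h_-)$, $K$, and $v$, and set

$$
\begin{gathered}
g_\pm=J_\pm+2J_\mp,\qquad k_\pm=\pm\sqrt{1-\delta g_\pm},\qquad p_\pm=(k_\pm,\,-\nu k_\pm^2-\delta h_\pm),\\
p_0=p_+,\qquad p_1=p_--p_+,\qquad p_2=\delta K\,(1,2v).
\end{gathered}\tag{4.1}
$$

The parameters range over a closed ball on which $J_\pm>0$, $K>0$, and $v\ne0$. For small $\delta>0$,

$$
\Delta=-4\delta Kv+O(\delta^2)\ne0 . \tag{4.2}
$$

We associate the signs $+$ and $-$ with the rows $j=0$ and $j=1$. Since $P(p_\pm)=\delta(g_\pm+ih_\pm)$, in these rows $D_{j,n}$ extends smoothly to $\delta=0$, with value

$$
g_\pm+ih_\pm-in\zeta_\pm,\qquad \zeta_\pm=2K\big(v\pm(\nu-i)\big). \tag{4.3}
$$

In all other rows we define $1/D_{j,n}=0$ at $\delta=0$.

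**Lemma 4.1.** *There are $N_0$ and $\delta_0>0$ with the following property. Let $Z=\{(j,n):j\in\{0,1\},\ |n|\le N_0\}$. For $0\le\delta\le\delta_0$, multiplication by $1/D_{j,n}$ on the indices outside $Z$ is a compact operator in the norm of $\mathcal W$. It is $C^1$ in $(J,h,K,v)$ in operator norm. The operator and its derivatives are jointly continuous in these parameters and $\delta$.*

*Proof.* Write $p_{j,n}=(k,\omega)$. By (4.1),

$$
(k,\ \omega+\nu)=(1-2j+\delta nK,\ 2\delta nKv)+O\big(\delta(1+|j|)\big).
$$

Since $P=(1+i\nu)(1-k^2)-i(\omega+\nu)$, the modulus $|P|$ is at least a constant times the distance from $(k,\omega+\nu)$ to $\{(\pm1,0)\}$. As $Kv\ne0$, we obtain

$$
|P(p_{j,n})|\ge c\big(\min(|j|,|j-1|)+\delta|n|\big)-C\delta(1+|j|).
$$

Put $w=|n|$ for $j\in\{0,1\}$, and $w=|j|/\delta+|n|$ otherwise. For large $N_0$ and small $\delta_0$, it follows that $|D_{j,n}|\ge cw$ outside $Z$.

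Let $\partial$ be a derivative with respect to one of the parameters. Outside $Z$ we have $|\partial p_{j,n}|\le C\delta w$. Also $|k|\le1+|P|^{1/2}\le1+|D_{j,n}|^{1/2}$. Therefore $|\partial D_{j,n}|\le Cw(1+|D_{j,n}|^{1/2})$, and

$$
|1/D_{j,n}|+|\partial(1/D_{j,n})|\le Cw^{-1/2}.
$$

So each entry and its derivatives are continuous up to $\delta=0$, and they tend to zero uniformly as $|j|+|n|\to\infty$. The lemma follows. ∎

Let $\mathbf F=0$ denote the system (2.3) after the equations with index outside $Z$ have been divided by $D_{j,n}$. Then $\mathbf F$ takes values in $\mathcal W$ and is defined at $\delta=0$. Its derivative in $U$ is the identity plus a compact operator.

### 4.2. From $\mathbf F=0$ to a Lotka-Volterra System

At $\delta=0$, the system $\mathbf F=0$ says that $U=B_+(\xi)+e^{i\theta}B_-(\xi)$ and

$$
\zeta_\pm B_\pm'=(g_\pm+ih_\pm)B_\pm-(1+i\mu)\big(|B_\pm|^2+2|B_\mp|^2\big)B_\pm . \tag{4.4}
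$$

The constants $B_\pm=\sqrt{J_\pm}$ solve (4.4) when $h_\pm=\mu g_\pm$.

Consider any $2\pi$-periodic solution close to these constants. Then $B_\pm'/B_\pm$ has mean zero. Dividing (4.4) by $B_\pm$ and averaging shows that $h_\pm=\mu g_\pm$ and that $|B_\pm|^2$ has mean $J_\pm$. The intensities $y_\pm=|B_\pm|^2/J_\pm$ satisfy

$$
y_\pm'=y_\pm\,\big(M(y-\mathbf 1)\big)_\pm,\qquad
M=-\frac1K\begin{pmatrix}a_+J_+&2a_+J_-\\2a_-J_+&a_-J_-\end{pmatrix}, \tag{4.5}
$$

where $\mathbf 1=(1,1)$ and

$$
a_\pm(v)=\operatorname{Re}\frac{1+i\mu}{v\pm(\nu-i)}=\frac{v\pm\gamma}{(v\pm\nu)^2+1}. \tag{4.6}
$$

Put $\rho=J_-/J_+$ and

$$
f(v)=-\frac{a_+}{a_-}=\frac{\gamma+v}{\gamma-v}\cdot\frac{(v-\nu)^2+1}{(v+\nu)^2+1}.
$$

Then

$$
\operatorname{tr}M=\frac{a_-J_+}{K}\big(f(v)-\rho\big),\qquad \det M=-\frac{3a_+a_-J_+J_-}{K^2}. \tag{4.7}
$$

This is where $\nu\ne\mu$ is used: $f$ is positive on the nonempty interval $|v|<|\gamma|$ and has a simple zero at $-\gamma$. Choose $v_*\neq0$ in this interval, so close to $-\gamma$ that

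$$
f'(v_*)\ne0,\qquad \rho_*:=f(v_*)<\frac1{50(1+\mu^2)} .
$$

Our base point is

$$
J=(1,\rho_*),\qquad h_\pm=\mu g_\pm,\qquad v=v_*,\qquad K=\sqrt3\,|a_+(v_*)|. \tag{4.8}
$$

There $\operatorname{tr}M=0$ and $\det M=1$, so $M$ has eigenvalues $\pm i$.

### 4.3. Additional Equations and Kernel of the Jacobian

Write $U=E+sO$, where $E$ contains only even values of $n$, $O$ contains only odd values, and $s$ is real. The even part of $\mathbf F(E+sO)$, and its odd part divided by $s$, are real polynomial maps of $E$, $O$, and $\varepsilon=s^2$. We set both equal to zero and add the four real equations

$$
\operatorname{Im}E_{0,0}=\operatorname{Im}E_{1,0}=0,\qquad O_{0,1}+\overline{O_{0,-1}}=1 . \tag{4.9}
$$

In this augmented system the unknowns are $(E,O,h,K,v)$ and the parameters are $(J,\varepsilon,\delta)$. At $\varepsilon=0$, the even equation is $\mathbf F(E)=0$, and the odd equation is its linearization applied to $O$.

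Setting $B_\pm=\sqrt{J_\pm}(1+\beta_\pm)$ in (4.4) and linearizing, with a variation $\dot h$ of $h$, gives

$$
\zeta_\pm\beta_\pm'=i\dot h_\pm-2(1+i\mu)\big(J_\pm\operatorname{Re}\beta_\pm+2J_\mp\operatorname{Re}\beta_\mp\big). \tag{4.10}
$$

When $\dot h=0$, the vector $X=\operatorname{Re}\beta$ satisfies $X'=MX$. For functions with only odd modes, $X$ determines $\operatorname{Im}\beta$ by integration, so (4.10) is then equivalent to $X'=MX$.

At the base point, all solutions of $X'=MX$ contain only the modes $n=\pm1$. Since $M_{12}\ne0$, exactly one of them has $X_+=\cos\xi$. The corresponding $\beta$ gives the solution

$$
E=1+\sqrt{\rho_*}\,e^{i\theta},\qquad O=\beta_++\sqrt{\rho_*}\,e^{i\theta}\beta_-
$$

of the augmented system at $\varepsilon=\delta=0$.

The Jacobian with respect to the unknowns is Fredholm of index zero, because four equations and four unknowns have been added to a compact perturbation of the identity. We show that its kernel at this solution is trivial. Variations are denoted by dots. Their rows with $j\notin\{0,1\}$ vanish.

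*Even equation.* It does not involve $O$. Since $E$ is constant in $\xi$, the variations $\dot K$ and $\dot v$ do not enter either. We obtain (4.10) for a function $\beta$ with only even modes. Averaging shows that $i\dot h_\pm$ is a real multiple of $1+i\mu$, so $\dot h=0$. Then $\operatorname{Re}\beta$ solves $X'=MX$ and has only even modes, so it vanishes. Hence $\beta$ is constant, and (4.9) gives $\dot E=0$.

*Odd equation.* It now reads $\dot X'-M\dot X=\dot MX$. The coefficient of $e^{i\xi}$ gives

$$
(i-M)\dot X_1=\dot MX_1,
$$

where $X_1$ is an eigenvector of $M$ for the simple eigenvalue $i$. The first variation of this eigenvalue therefore vanishes, and so do those of $\operatorname{tr}M$ and $\det M$. By (4.7), at the base point

$$
\partial_K\operatorname{tr}M=0,\qquad \partial_v\operatorname{tr}M\ne0,\qquad \partial_K\det M\neq0 .
$$

Thus $\dot v=\dot K=0$. Then $\dot X'=M\dot X$, and (4.9) gives $\dot O=0$.

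The Jacobian is invertible. By Lemma 4.1, the implicit function theorem applies with $\delta$ as a continuous parameter. It gives a locally unique solution $(E,O,h,K,v)$ for

$$
J\in\mathcal J,\qquad |\varepsilon|\le\varepsilon_0,\qquad 0\le\delta\le\delta_0, \tag{4.11}
$$

where $\mathcal J$ is a small closed disc about $(1,\rho_*)$ and $\delta_0$ may have been decreased. The solution is $C^1$ in $(J,\varepsilon)$. Both it and these derivatives are continuous in $(J,\varepsilon,\delta)$. For $\varepsilon\ge0$ and $\delta>0$, the function $U=E+\sqrt\varepsilon\,O$ solves (2.3).

At $\varepsilon=0$, the even equation and its two normalizations determine $(E,h)$ locally uniquely for given $(K,v)$. They are invariant under shifts of $\xi$, so $U=E$ is independent of $\xi$. We call these relative equilibria the *two-wave solutions*.

### 4.4. Dependence of the Wavenumber on the Amplitude

Take $\delta=0$ and small $\varepsilon>0$. Then $y-\mathbf 1$ is $\sqrt\varepsilon$ times a nonzero solution of $X'=MX$, up to an error $O(\varepsilon)$. So $y$ is a solution of (4.5) with least period $2\pi$.

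By Appendix A, this forces $\operatorname{tr}M=0$, and $y$ lies on a level curve of a first integral $H$ with a nondegenerate minimum $H(\mathbf 1)=0$. In particular, $H=c\varepsilon+o(\varepsilon)$ with $c>0$. The period formula in the appendix gives

$$
v=f^{-1}(\rho),\qquad h_\pm=\mu g_\pm,\qquad K=\frac{2\pi|a_+(v)|J_+}{\Pi(H)}\qquad(\delta=0,\ \varepsilon\ge0). \tag{4.12}
$$

Here $f^{-1}$ is the local inverse with values near $v_*$, $\Pi(0)=2\pi/\sqrt3$, and $\Pi'(0)>0$.

It follows that $\partial_\varepsilon K<0$ at $\varepsilon=\delta=0$. We shrink the set (4.11) so that, throughout it,

$$
\partial_\varepsilon K\le-c<0,\qquad 3(1+\mu^2)J_+J_-<\tfrac1{16},\qquad |J_++J_--1|<\tfrac1{10}. \tag{4.13}
$$

We also arrange that $U_{0,0}$ and $U_{1,0}$ are larger in modulus than all other coefficients of $U$.

## 5. The Relative Periodic Solutions

### 5.1. Number and Periods

Fix a small $\delta>0$. The pair $(k_0,k_1)$ depends only on $J$ and determines it smoothly, while $k_2=\delta K$. By (4.13), the map

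$$
(J,\varepsilon)\mapsto(k_0,k_1,k_2)
$$

is a $C^1$ diffeomorphism onto its image. The image of $\{\varepsilon>0\}$ therefore contains a box $Q$ of positive volume.

Coprime pairs have density $6/\pi^2$. Hence the number of integer triples $(m_0,m_1,m_2)\in\sqrt R\,Q$ with $\gcd(m_1,m_2)=1$ is

$$
\big(6/\pi^2+o(1)\big)\operatorname{vol}(Q)\,R^{3/2}.
$$

By (4.2), (4.9), and Lemma 2.1, each triple gives a relative periodic solution with period $2\pi/(|\Delta|R^{3/2})\le CR^{-3/2}$.

These solutions are distinct. The continuous symmetries preserve the space-time frequencies and the moduli of their coefficients. The two largest coefficients identify $p_\pm$, and hence $m_0$ and $m_1$. The differences of the frequencies that occur generate the lattice $\mathbb Zp_1+\mathbb Zp_2$. Its shortest nonzero vectors are $\pm p_2$, since $|p_2|=O(\delta)$, whereas for $j\ne0$

$$
|jp_1+np_2|\ge|\Delta|/|p_2|\ge c,
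$$

with $c$ independent of $\delta$. This identifies $m_2>0$.

### 5.2. Absence of True Periodicity

Fix an integer triple $m$, and let $R$ range over the interval on which $m/\sqrt R\in Q$. We show that $\omega_2/\omega_1$ is strictly monotone there.

Put $\mathcal D=\delta R\,d/dR$. From (4.1), $\mathcal Dg_\pm=k_\pm^2$ and $\mathcal DK=-\delta K/2$. Therefore $\mathcal DJ_\pm=\frac13+O(\delta)$, and (4.13) gives $\mathcal D\varepsilon=O(1)$. Also

$$
\frac{\omega_2}{\omega_1}=2KG,\qquad G=\frac{v}{\nu(J_+-J_-)+h_+-h_-}.
$$

By (4.12), at $\delta=0$ and $\varepsilon\ge0$ we have $G=f^{-1}(\rho)/\big(\gamma(J_+-J_-)\big)$, which does not depend on $\varepsilon$. The derivatives of $G$ are continuous in $\delta$, so

$$
\mathcal D\frac{\omega_2}{\omega_1}=\frac{2K}{3\gamma J_+^2f'(v)}+o(1)
$$

uniformly as $\delta\to0$. This is nonzero if $\delta$ was chosen small enough.

Thus, for each triple, $\omega_2/\omega_1$ is rational for only countably many $R$. Taking the union over all triples and using Lemma 2.1 completes the proof of part 1.

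### 5.3. Spectra of the Two-Wave Solutions

Perturb (2.2) by $e^{ip_0\cdot z}V$, and complexify by treating $V$ and $\tilde V=\overline V$ as independent. The linearized system consists of

$$
V_t=P(k_0-i\partial_x,\omega_0)V-\delta(1+i\mu)\big(2|U|^2V+U^2\tilde V\big) \tag{5.1}
$$

and the conjugate equation.

For $\varepsilon=0$, the coefficients depend only on $\theta=p_1\cdot z$. The substitution

$$
V=e^{ikx}\sum_jV_j(t)e^{ij\theta},\qquad \tilde V=e^{ikx}\sum_j\tilde V_j(t)e^{-ij\theta}
$$

gives an autonomous system on $\ell^2\times\ell^2$. Its generator $\mathcal L(k)$ is the sum of an operator of norm $O(\delta)$ and a diagonal operator with entries

$$
P\big(p_{j,0}+(k,0)\big),\qquad \overline{P\big(p_{j,0}-(k,0)\big)} .
$$

Let $b=k_+-k_-=-k_1$. Replacing $k$ by $k+b$ relabels the modes and shifts the spectrum by an imaginary constant, so it suffices to take $|k|\le b/2$.

**Lemma 5.1.** *For small $\delta$, all $J\in\mathcal J$, and $|k|\le b/2$, the operator $\mathcal L(k)$ has at most four eigenvalues with nonnegative real part. If $|k|\ge\delta/4$, it has exactly two with positive real part and none on the imaginary axis.*

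*Proof.* The diagonal entries with $j\notin\{0,1\}$ have real part at most $-2$. The other four have real parts $1-(1\pm|k|)^2+O(\delta)$, each sign occurring twice.

Choose $C_1$ large. For $|k|\ge C_1\delta$, every diagonal entry is farther from the imaginary axis than the norm of the perturbation, and exactly two lie to its right. No eigenvalue crosses the axis as the perturbation is turned on, so the lemma holds in this range.

Now let $k=\delta K'$ with $|K'|\le C_1$. Four diagonal entries are $O(\delta)$ and are separated from the rest by a gap of order one. By first-order perturbation theory [8], all but four eigenvalues have real part at most $-1$. The remaining four are $\delta(\lambda+o(1))$, uniformly in $J$ and $K'$, where $\lambda$ runs over the eigenvalues of the limiting $4\times4$ block.

In this block, write $V_j=\sqrt{J_\pm}\,\beta_\pm$ and $\tilde V_j=\sqrt{J_\pm}\,\tilde\beta_\pm$ for $j=0,1$, and let $Y=\beta+\tilde\beta$. Since $U\to\sqrt{J_+}+\sqrt{J_-}e^{i\theta}$ and $h_\pm\to\mu g_\pm$, the eigenvalue problem is

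$$
\begin{aligned}
\big(\lambda\pm2(1+i\nu)K'\big)\beta_\pm&=-(1+i\mu)(J_\pm Y_\pm+2J_\mp Y_\mp),\\
\big(\lambda\mp2(1-i\nu)K'\big)\tilde\beta_\pm&=-(1-i\mu)(J_\pm Y_\pm+2J_\mp Y_\mp).
\end{aligned}
$$

Suppose that $K'\ne0$ and that $\lambda=2iK'v'$ is an eigenvalue, with $v'$ real. The factors on the left are then $i\zeta_\pm$ and $i\overline{\zeta_\pm}$, with $\zeta_\pm\ne0$ evaluated at $(K',v')$. Hence $Y\neq0$ and $iY=M(K',v')Y$.

The matrix $M$ is real, so its determinant equals one. By (4.6), $|a_\pm|\le\sqrt{1+\mu^2}$. Then (4.7) and (4.13) give

$$
K'^2\le3(1+\mu^2)J_+J_-<\tfrac1{16}.
$$

By compactness, $\mathcal L(k)$ has no imaginary eigenvalue for $\delta/4\le|k|\le C_1\delta$ and small $\delta$. By continuity in $k$, the number of eigenvalues in the right half-plane is two throughout this range. ∎

### 5.4. Unstable Dimension Variability

**Proposition 5.2.** *For each sufficiently small $\delta>0$ there is $R(\delta)$ such that, for every $R\ge R(\delta)$, equation (1.1) has a relative periodic solution with*

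$$
(4-5\delta)\sqrt R\le d_u\le(4-\delta)\sqrt R .
$$

*Proof.* We fix a rational value of $k_2/k_1$, so that the linearization splits into problems on a circle whose length does not grow with $R$.

*Choice of solutions.* Let $\Phi(J,\varepsilon)=\delta K/b$. By (4.12), $K$ is homogeneous of degree one in $J$ at $\varepsilon=\delta=0$. For small $\delta$, we therefore have $J\cdot\nabla_J\Phi>0$ at $\varepsilon=0$. Choose $J^0$ in the interior of $\mathcal J$ with $\Phi(J^0,0)=n_2/n_1$, where $n_1,n_2$ are coprime positive integers.

Since $\partial_\varepsilon\Phi<0$, the equation $\Phi=n_2/n_1$ defines a $C^1$ function $\varepsilon(J)$ near $J^0$. It vanishes at $J^0$ and has positive radial derivative there. So every neighborhood of $J^0$ contains an open set on which $\varepsilon(J)>0$.

Put $\kappa=b/n_1$, so that $k_1=-n_1\kappa$ and $k_2=n_2\kappa$. The map $J\mapsto(k_0,\kappa)$ is a diffeomorphism. Any fixed open set of the above kind thus contains, for every large $R$, a point at which $\sqrt R\,k_0$ and $N=\sqrt R\,\kappa$ are integers. By Lemma 2.1, this point gives a relative periodic solution.

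*Splitting of the monodromy.* The coefficients of (5.1) have period $2\pi/\kappa$ in $x$. The space of perturbations of period $2\pi\sqrt R$ is the direct sum of the invariant spaces

$$
\mathcal X_\eta=e^{i\eta\kappa x}L^2\big(\mathbb R/(2\pi/\kappa)\mathbb Z;\ \mathbb C^2\big),\qquad \eta=0,\tfrac1N,\dots,\tfrac{N-1}N .
$$

In the variables of (2.1), the period is $T'=2\pi\kappa/|\Delta|$, and the space shift $S'$ can be chosen continuously in $J$. The relative monodromy is $V(\cdot,0)\mapsto V(\cdot+S',T')$, and likewise for $\tilde V$.

Denote its action on $\mathcal X_\eta$ by $\mathcal M(\eta,J)$. This operator is defined for all $\eta\in[0,1]$ and does not involve $R$. After rescaling to a fixed circle, Duhamel's formula shows that it is compact and norm continuous in $(\eta,J)$, up to and including $J=J^0$. Let $n(\eta,J)$ be the number of its eigenvalues outside the closed unit disc.

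*Counting.* Let $\kappa^0$ be the value of $\kappa$ at $J^0$. At that point, $\mathcal M(\eta,J^0)$ is a direct sum of unimodular multiples of the operators

$$
\exp\big(T'\mathcal L((\eta+l)\kappa^0)\big),\qquad l=0,\dots,n_1-1 .
$$

Set

$$
w(\eta)=\#\{l\in\mathbb Z:\ |\eta+l|\,\kappa^0<\delta/4\}.
$$

By Lemma 5.1, $\mathcal M(\eta,J^0)$ has at least $2n_1-2w(\eta)$ eigenvalues of modulus greater than one. It has at most $2n_1+2w(\eta)$ eigenvalues of modulus at least one.

Under a small perturbation of a compact operator, the first of these counts cannot decrease and the second cannot increase [8]. The function $w$ is lower semicontinuous. By compactness of $[0,1]$, there is a neighborhood of $J^0$ in which

$$
|n(\eta,J)-2n_1|\le2w(\eta)\qquad\text{for all }\eta .
$$

Now sum over $\eta=l/N$. We have $2n_1N=2b\sqrt R$ and $\sum_lw(l/N)\le\delta N/(2\kappa^0)+1$. For $J$ close to $J^0$ and $R$ large,

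$$
|d_u-2b\sqrt R|\le\delta\sqrt R\,\frac{\kappa}{\kappa^0}+2\le1.1\,\delta\sqrt R .
$$

Finally, $2b=4-3\delta(J_++J_-)+O(\delta^2)$, which lies in $[4-3.4\delta,\,4-2.6\delta]$ by (4.13). The proposition follows. ∎

Apply Proposition 5.2 with $\delta,\ \delta/10,\ \delta/100,\dots$. The resulting intervals for $d_u/\sqrt R$ are pairwise disjoint. The first two give unstable dimensions that differ by at least $\delta\sqrt R/2$. Any finite number of the intervals are occupied simultaneously once $R$ is large. This completes the proof of the theorem.

## 6. Discussion and Conclusions

The Lyapunov functional at $\nu=\mu$ is the only obstruction to relative periodic solutions on large domains. No condition such as Benjamin-Feir instability or large dispersion is needed. Three features observed numerically in [11] have rigorous counterparts for every $\nu\ne\mu$: the solutions are numerous, they are typically not periodic in time, and their unstable dimensions vary.

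In the normalization (2.1), on a circle of length $L=2\pi\sqrt R$, there are at least $cL^3$ such solutions. The shortest period is of order $1/L$, and the spread of unstable dimensions is of order $L$. The short periods do not reflect fast local motion. They occur because a doubly periodic pattern on a long circle quickly reappears at a distant position.

Several questions remain. The solutions constructed have small amplitude compared with $\sqrt R$, and we have not shown that typical trajectories approach them or that they lie in one transitive set. We also do not know whether the exponent $3/2$ in the count is optimal among solutions with period $O(R^{-3/2})$. Finally, existence at $R=16$ is not settled by this argument.

## Appendix A: The Lotka-Volterra Center

We prove the facts about (4.5) used in §4.4. The Dulac function and first integral are classical [7]. The use of a Laplace transform to study the period follows Rothe [15].

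Suppose $\det M\ne0$, and define $r_\pm$ by $(r_+,r_-)M=-(M_{11},M_{22})$. After multiplication by $y_+^{r_+-1}y_-^{r_--1}$, the vector field (4.5) has divergence

$$
y_+^{r_+-1}y_-^{r_--1}\operatorname{tr}M .
$$

A closed orbit in the positive quadrant therefore requires $\operatorname{tr}M=0$.

In that case, using $a_+J_+\xi/K$ as the independent variable turns (4.5) into

$$
\dot y_+=-y_+\big((y_+-1)+2\rho(y_--1)\big),\qquad
\dot y_-=y_-\big(\tfrac2\rho(y_+-1)+(y_--1)\big). \tag{A.1}
$$

Set

$$
c_1=\frac1{1+2\rho},\qquad c_2=\frac{\rho}{2+\rho},\qquad c_3=1-c_1-c_2=3c_1c_2,
$$

and

$$
X_1=c_1y_+,\qquad X_2=c_2y_-,\qquad X_3=1-X_1-X_2,\qquad H=-\sum_{i=1}^3c_i\log\frac{X_i}{c_i}.
$$

Regard $H$ as a function of $(X_1,X_2)$ on the triangle where all $X_i>0$. Direct substitution shows that (A.1) is

$$
\dot X_1=-\frac{X_1X_2X_3}{c_1c_2}\,\frac{\partial H}{\partial X_2},\qquad
\dot X_2=\frac{X_1X_2X_3}{c_1c_2}\,\frac{\partial H}{\partial X_1}.
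$$

The function $H$ is strictly convex, has a nondegenerate minimum $0$ at $y=\mathbf 1$, and tends to infinity at the boundary. Its positive level sets are closed orbits. Their period $\Pi(H)$ is smooth up to $H=0$, as for any nondegenerate Hamiltonian center. The period in the variable $\xi$ is $K\Pi(H)/(|a_+|J_+)$.

The period $\Pi(H)$ is the derivative of the enclosed area, measured with the form $c_1c_2\,dX_1dX_2/(X_1X_2X_3)$. Dirichlet's integral therefore gives, for $s>0$,

$$
\int_0^\infty e^{-sH}\Pi(H)\,dH=c_1c_2\iint\frac{e^{-sH}\,dX_1dX_2}{X_1X_2X_3}
=\frac{c_1c_2}{\Gamma(s)}\prod_{i=1}^3\frac{\Gamma(sc_i)}{c_i^{sc_i}} .
$$

By Stirling's formula, as $s\to\infty$ the right side equals

$$
\frac{2\pi}{\sqrt3\,s}\Big(1+\frac1{12s}\Big(\sum_i\frac1{c_i}-1\Big)+O(s^{-2})\Big).
$$

The left side equals $\Pi(0)/s+\Pi'(0)/s^2+O(s^{-3})$. Comparing coefficients,

$$
\Pi(0)=\frac{2\pi}{\sqrt3},\qquad \frac{\Pi'(0)}{\Pi(0)}=\frac1{12}\Big(\sum_i\frac1{c_i}-1\Big)>0 .
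$$
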